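# The equivariant Oka principle for all reductive group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kutzschebauch, Lárusson and Schwarz conjectured that, for every reductive complex Lie group $G$, equivariant maps from Stein $G$-manifolds to $G$-Oka manifolds satisfy the parametric Oka principle with approximation and jet interpolation. We prove this conjecture. The source may be singular, and only a maximal compact subgroup need act on it. It follows that $G$-Oka manifolds are $G$-Runge, that Stein $G$-Oka manifolds are $G$-elliptic, and that the Koras–Russell cubic is $\mathbb C^*$-elliptic.

## 1. Introduction

Let $K$ be a compact Lie group, not necessarily connected, and let $G=K^{\mathbb C}$. Complex spaces are second countable and, unless stated otherwise, reduced. Actions of $K$ are continuous and by biholomorphisms; actions of $G$ are holomorphic. A holomorphic $K$-map between $G$-spaces is a $G$-map. *Invariant* means $K$-invariant. A *convex* subset of a Stein space $X$ is a compact $\mathcal O(X)$-convex subset.

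Following [KLS21], a complex $G$-manifold $Y$ is **$G$-Oka** if every component of $Y^H$ is an Oka manifold for every reductive closed subgroup $H\subset G$. A *dominating $G$-spray* over a holomorphic $G$-map $f:X\to Y$ is a holomorphic $G$-map from a $G$-vector bundle over $X$ to $Y$ that equals $f$ on the zero section and is a fibrewise submersion there. The manifold $Y$ is **$G$-elliptic** if there is such a spray over $\mathrm{id}_Y$.

The introduction of [KLS21] makes two conjectures for arbitrary reductive $G$. The first is that $G$-Oka manifolds satisfy the equivariant Oka principle with approximation and jet interpolation, also with parameters. The second is that they are $G$-Runge, a property recalled in Corollary C.

### Previously known results

- The equivariant Oka principle for principal bundles is due to Heinzner and Kutzschebauch [HK]. It was extended to bundles of homogeneous spaces in [KLS18].
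- For $G$-Oka targets and smooth sources, [KLS21] proves the non-parametric principle with approximation and jet interpolation when **all stabilisers in the source are finite**. It also proves the principle without these additions when the source has a single slice type.
- For arbitrary Stein $G$-spaces, [KLS25] proves the parametric principle with interpolation, and an approximation theorem, when **the target is $G$-elliptic**.

Ellipticity is strictly stronger than the Oka property even for trivial $G$ [Ku1]. For infinite $G$, the equivalence of the two equivariant properties was open even for Stein targets. In particular, [KLS25] asks whether the Koras–Russell cubic, which is $\mathbb C^*$-Oka, is $\mathbb C^*$-elliptic.

### New results

We remove both the restriction on stabilisers and the ellipticity assumption.

Let $X$ be a Stein $K$-space. Let $Z\subset X$ be an invariant closed complex subspace, possibly **non-reduced**, with underlying subvariety $|Z|$. Let $P_0\subset P$ be compact subsets of $\mathbb R^m$, with trivial action.

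A *holomorphic family* on an open set $U\subset X$ is a continuous map $(p,x)\mapsto f_p(x)$ on $P\times U$ that is holomorphic in $x$. A holomorphic family on $Z$ is a family of holomorphic maps $Z\to Y$ that is, locally on $P\times X$, the restriction of such a family.

Fix a holomorphic family of $K$-maps $\varphi_p:Z\to Y$. A continuous $K$-map $f:P\times X\to Y$ is **admissible on** an invariant open set $U\subset X$ if:

- $f=\varphi$ on $P\times|Z|$;
- for $p\in P$, the map $f_p$ is holomorphic on $U$ and restricts to $\varphi_p$ on $Z\cap U$;
- for $p\in P_0$, the map $f_p$ is holomorphic on $X$ and restricts to $\varphi_p$ on $Z$.

**Theorem A.** *Let $Y$ be $G$-Oka, let $A\subset X$ be invariant and convex, and let $\varepsilon>0$. Suppose that $f$ is admissible on a neighbourhood of $A$. Then there is a homotopy $f^t$, $0\le t\le1$, of maps admissible on a fixed neighbourhood of $A$, such that:*

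1. *$f^0=f$, and $f^t=f$ on $P_0\times X$;*
2. *$d(f^t,f)<\varepsilon$ on $P\times A$;*
3. *$f^1$ is admissible on $X$. Thus each $f^1_p$ is a holomorphic $K$-map extending $\varphi_p$.*

*If $f$ is admissible on a neighbourhood of $A\cup|Z|$, then all $f^t$ can be chosen admissible on a fixed neighbourhood of $A\cup|Z|$.*

Here $d$ is the distance of a complete invariant Riemannian metric on $Y$. If $Z$ is defined by the $(\ell+1)$-st power of the ideal of a subvariety and $\varphi=f|_Z$, we obtain interpolation to order $\ell$. This proves the first conjecture.

**Corollary B.** *If $X$ is a Stein $K$-space and $Y$ is $G$-Oka, then the inclusion of the space of holomorphic $K$-maps $X\to Y$ into the space of continuous $K$-maps is a weak homotopy equivalence.*

**Corollary C.** *For a complex $G$-manifold $Y$, the following are equivalent.*

1. *$Y$ is $G$-Oka.*
2. *$Y$ is $G$-Runge: for every $G$-invariant Stein Runge domain $\Omega$ in a Stein $G$-manifold $X$, approximability of holomorphic $G$-maps $\Omega\to Y$ by holomorphic $G$-maps $X\to Y$ is invariant under deformation.*
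3. *Every holomorphic $G$-map from a Stein $G$-manifold to $Y$ admits a dominating $G$-spray (Kusakabe's condition $G$-$\mathrm{Ell}_1$).*

*If $Y$ is Stein, these conditions are equivalent to $G$-ellipticity.*

The implication (1)⇒(2) is the second conjecture. The next corollary answers two questions from [KLS25, §§1 and 3], the second of which is asked there for Danielewski manifolds.

**Corollary D.** *(a) The Koras–Russell cubic $\{x+x^2y+s^2+t^3=0\}\subset\mathbb C^4$ is $\mathbb C^*$-elliptic for the action with weights $(6,-6,3,2)$.*

*(b) Let $\mathbb T=(\mathbb C^*)^n$. A Stein $\mathbb T$-manifold that is $H$-elliptic for every finite subgroup $H\subset\mathbb T$ is $\mathbb T$-elliptic.*

### Method

Akhiezer and Heinzner [AH, Lemma 3] construct invariant vector fields on a Stein $K$-manifold in three steps. They pass to the complexification, solve the problem on a Luna slice, and globalise by Runge approximation on the categorical quotient. Like them, we treat Stein $K$-spaces through the complexification; slices and approximation on the quotient also appear below, for the nonlinear sheaf of equivariant maps to $Y$.

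Non-closed orbits are the obstacle. We first pass to a subvariety in which all orbits over an open stratum are closed, of type $G/H$. Over that stratum, equivariant maps are sections of an ordinary bundle with fibre $Y^H$. Gluing then needs only sprays with trivial action on the parameters, and takes place in the quotient. Finally we extend from the subvariety, which contains all closed orbits.

Induction over strata and gluing of sprays come from [F10, F17, KLS21]. Complexification of the parameter space comes from [F09]. Linearisation by a global spray goes back to Gromov; see also [Ku2].

## 2. Background

### Topology

Homotopies consist of continuous $K$-maps. Cut-off functions are continuous, invariant and $[0,1]$-valued. A homotopy $h^t$ is *$\delta$-small on $C$* if $d(h^t,h^0)<\delta$ on $C$ for all $t$.

The manifold $Y$ is an equivariant absolute neighbourhood extensor [Mu]: a $K$-map from a closed invariant subset of a metrisable $K$-space to $Y$ extends to an invariant neighbourhood. Hence the equivariant homotopy extension property holds for such subsets.

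If $g$ is close to $f$ on the support of a cut-off $\chi$, we write
$$[f,g]_\chi=\exp_f\bigl(\chi\,\exp_f^{-1}g\bigr).$$
This $K$-map equals $g$ where $\chi=1$. It equals $f$ where $\chi=0$ or $f=g$.

**Lemma 2.1.** *Let $C,C'$ be compact invariant subsets of a metrisable $K$-space, and let $u,v:C\cup C'\to Y$ be $K$-maps. Suppose that $d(u,v)<\delta$ on $C$, where $\delta$ is less than the injectivity radius along $u(C)$. Then any homotopy from $u$ to $v$ on $C'$ that is $\delta$-small on $C\cap C'$ extends to a homotopy from $u$ to $v$ on $C\cup C'$ that is $\delta$-small on $C$.*

*Proof.* Applying $\exp_u^{-1}$ gives an equivariant section of $u^*TY$ over $((C\cap C')\times[0,1])\cup(C\times\{0,1\})$, of norm less than $\delta$. Extend it to $C\times[0,1]$, average over $K$, truncate radially to retain the bound, and exponentiate. ∎

### Stein theory

We use Cartan's theorems, Runge approximation for coherent sheaves, and the following facts.

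**(S1)** If $\Omega$ is a Stein open subset of a $K$-space, so is $\bigcap_{k\in K}k\Omega$ [KLS25, §2]. An invariant convex set $A$ has bases of invariant Stein neighbourhoods and of invariant convex neighbourhoods. Given an invariant neighbourhood $U$ of $A$, averaging gives an invariant smooth strictly plurisubharmonic exhaustion that is negative on $A$ and positive off $U$.

**(S2)** ([Si]; [F10, Theorem 2.1].) Let $V$ be a closed Stein subvariety of a complex space. Let $C$ be a compact set that is convex in some Stein neighbourhood, with $C\cap V$ convex in $V$. Then $C\cup V$ has a basis of Stein neighbourhoods.

**(S3)** ([FW, Corollary 1.7].) Let $\Xi$ be a complex space and let $\Gamma\subset\mathbb R^m\times\Xi$ be compact. Suppose that each fibre $\Gamma_p$ has arbitrarily small Stein neighbourhoods, in each of which all sufficiently nearby fibres are convex. Then $\Gamma$ has a Stein neighbourhood in $\mathbb C^m\times\Xi$.

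**(S4)** ([F10, Theorem 1.4].) Consider a holomorphic fibre bundle with Oka fibre over a Stein space. A continuous section that is holomorphic near a convex set is homotopic to a holomorphic section, by a homotopy arbitrarily small on that set. For disconnected fibres, one restricts to the subbundle of fibre components met by the section.

### Invariant theory

See [He, HK, HH, Lu, Sn] for the following facts.

**(G1)** A Stein $K$-space is an invariant Runge open subset of a Stein $G$-space $X^{\mathbb C}$.

**(G2)** A Stein $G$-space $X$ has a Stein categorical quotient $\pi:X\to Q$. Each fibre is an affine $G$-variety with a unique closed orbit. This orbit lies in the closure of every other orbit in the fibre and has smaller dimension. The quotient of a closed $G$-subvariety $X'$ is the closed subvariety $\pi(X')$. We write $X_D=\pi^{-1}(D)$. A map *over* $D$ is a map on $X_D$.

**(G3)** A closed orbit has reductive stabiliser $H$, and a saturated neighbourhood of the form $G\times_H\Sigma$. The conjugacy class of $H$ is the *type* of the corresponding point of $Q$. Types are partially ordered by inclusion up to conjugacy. Locally only finitely many occur, and the points whose type is at least a given type form a closed subvariety.

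**(G4)** Let $\rho$ be an invariant smooth strictly plurisubharmonic exhaustion of a Stein $G$-space. Its *Kempf–Ness set* $R$ consists of the minima of $\rho$ on the fibres of $\pi$. It meets each fibre in one $K$-orbit, contained in the closed $G$-orbit. The map $R/K\to Q$ is a homeomorphism, and $G_x=(K_x)^{\mathbb C}$ for $x\in R$. Moreover $R=\mu^{-1}(0)$, where the smooth $K$-map $\mu:X\to\mathfrak k$ is defined, using an invariant inner product, by
$$\langle\mu(x),\xi\rangle=\tfrac{d}{dt}\big|_{t=0}\,\rho(\exp(it\xi)x).$$
We write $R_D=R\cap X_D$. This set is compact when $D$ is.

## 3. Linear charts

The Oka property is not used in this section. Let $X,Z,A,P,P_0$ be as in Theorem A. A **datum** consists of three holomorphic families of $K$-maps that agree, as holomorphic maps, on overlaps:

- one on a neighbourhood of $A$, with parameters in $P$;
- one on $Z$, with parameters in $P$;
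- one on $X$, with parameters in $P_0$.

A map admissible near $A$ defines a datum. "Without parameters" means that $m=0$ and $P_0=\varnothing$. All $K$-modules are finite-dimensional.

**Lemma 3.1.** *Let $w$ be a datum with values in a $K$-module $W$. There is a holomorphic family $w'$ of $K$-maps $X\to W$ that agrees with $w$ on $P\times Z$ and on $P_0\times X$, and is arbitrarily close to $w$ on $P\times A$.*

*Proof.* By Cartan's theorem and averaging, $\mathcal O(X,W)^K\to\mathcal O(Z,W)^K$ is a surjection of Fréchet spaces. By the Bartle–Graves–Michael theorem it has a continuous right inverse. Subtracting an extension of $w|_Z$, we may assume that $w|_Z=0$. Let $\mathcal F$ be the kernel of this restriction map.

By Dugundji's theorem, $w|_{P_0}:P_0\to\mathcal F$ extends continuously to $P$. The extension approximates $w_p$ on $A$ for $p$ near $P_0$. For $p\notin P_0$, Runge approximation for the ideal sheaf of $Z$ and averaging give an element of $\mathcal F$ that approximates $w_{p'}$ on $A$ for all $p'$ in a neighbourhood of $p$ disjoint from $P_0$. Combine these by a partition of unity on $P$. ∎

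In particular, for $x\notin A\cup|Z|$ there is a holomorphic function that vanishes on $|Z|$, is small on $A$, and equals $1$ at $x$. Hence $A\cup(|Z|\cap B)$ is convex whenever $B\supset A$ is convex.

Fix an invariant convex $B\supset A$ and put
$$L=\bigl(P\times(A\cup(|Z|\cap B))\bigr)\cup(P_0\times B).$$
A datum $f$ with values in $Y$ defines a continuous map on $L$. Let $\Gamma\subset\mathbb C^m\times X\times Y$ be its graph. If $e$ is a holomorphic $K$-map defined near $\Gamma$, then $e(p,x,f_p(x))$ is a datum on every sufficiently small invariant Stein neighbourhood of $B$.

**Lemma 3.2.** *The set $\Gamma$ has a Stein neighbourhood, and it is convex in every Stein neighbourhood.*

*Proof.* Let $\Omega\supset\Gamma$ be Stein, and let $(p,x,y)$ lie in the $\mathcal O(\Omega)$-hull of $\Gamma$. Since $P\subset\mathbb R^m$ is polynomially convex, $p\in P$. Multiplying test functions by $\exp(-n\sum_i(\zeta_i-p_i)^2)$, where $\zeta\in\mathbb C^m$ and $n$ is large, shows that the point lies in the hull of the fibre $\Gamma_p$. Since $L_p$ is convex, $x\in L_p$.

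Let $h\in\mathcal O(\Omega)$. By Lemma 3.1 for the trivial group and the Oka–Weil theorem, $h(p,\cdot,f_p(\cdot))$ is a uniform limit on $L_p$ of functions $h_n\in\mathcal O(X)$. Thus $h-h_n\to0$ on $\Gamma_p$, and hence on its hull. It follows that $h(p,x,y)=h(p,x,f_p(x))$ for all $h$, so $y=f_p(x)$. This proves convexity.

Now fix $p$. The graph of $f_p$ over $A$ has a Stein neighbourhood by Siu's theorem, and is convex there by the first part. Apply (S2) to this compact set and to the graph of $f_p$ over $|Z|$, or over $X$ if $p\in P_0$. This gives arbitrarily small Stein neighbourhoods of $\Gamma_p$. Each contains the nearby fibres, which are convex in it by the first part. Now apply (S3). ∎

**Lemma 3.3.** *There are a $K$-module $W$, a holomorphic $K$-map $e$ from a neighbourhood of $\Gamma$ to $W$, and a holomorphic $K$-map $r$ from an invariant open subset of $\mathbb C^m\times X\times W$ to $Y$, such that $r$ is submersive in the last variable and*
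$$r(\zeta,x,e(\zeta,x,y))=y.$$

*Proof.* By Lemma 3.2 and (S1), $\Gamma$ has invariant Stein neighbourhoods $\Omega_1\Subset\Omega_0$. The $K$-finite functions are dense in $\mathcal O(\Omega_0)$. Hence some finite-dimensional invariant space of functions defines a $K$-map $e:\Omega_0\to W$ with $\partial_ye$ injective on $\Omega_1$.

On $\Omega_1$, choose a holomorphic left inverse of $\partial_ye$ and average it. Its kernel $\mathcal N$ is an invariant complement to the image of $\partial_ye$. The map
$$\mathcal N\to\mathbb C^m\times X\times W,\qquad(\zeta,x,y,v)\mapsto(\zeta,x,e(\zeta,x,y)+v)$$
is locally biholomorphic along the zero section, by the inverse function theorem with parameters $(\zeta,x)$. It is injective on the compact set $\Gamma$, because $\Gamma$ is a graph. It is therefore biholomorphic on an invariant neighbourhood of $\Gamma$. Let $r$ be the $Y$-component of its inverse, and shrink the domain of $e$. ∎

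**Corollary 3.4.** *Given a datum $f$, there is a holomorphic family $g$ of $K$-maps on a neighbourhood $V$ of $A\cup(|Z|\cap B)$ that agrees with $f$ on $P\times(Z\cap V)$ and on $P_0\times V$, and is arbitrarily close to $f$ on $P\times A$.*

*Proof.* Apply Lemma 3.1 to $w=e(p,x,f_p(x))$ on a small invariant Stein neighbourhood of $B$. Put $g=r(p,x,w'_p(x))$. If the approximation is close enough, $g$ is defined on $P\times(A\cup(|Z|\cap B))$, and so on some $P\times V$. ∎

This is an equivariant parametric form of [F10, Proposition 4.1].

**Lemma 3.5.** *Let $E\to\Xi$ be a holomorphic fibre bundle with smooth fibre and compatible $K$-actions. Let $T'\Subset T\subset\Xi\times W$ be invariant open sets, with $T$ Stein. Let $r:T\to E$ be a holomorphic $K$-map over $\Xi$ that is submersive in $W$. If $r'$ is a holomorphic $K$-map over $\Xi$ sufficiently close to $r$ on $T$, there is a holomorphic $K$-map $c:T'\to W$ with*
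$$r'(x,v+c(x,v))=r(x,v).$$
*Moreover $c\to0$ uniformly as $r'\to r$.*

*Proof.* Average a holomorphic splitting to obtain an invariant subbundle $\mathcal V\subset T\times W$ complementary to $\ker\partial_vr$. The maps $\mathcal V_{(x,v)}\ni c\mapsto r(x,v+c)\in E_x$ are biholomorphic near $0$, uniformly for $(x,v)\in\overline{T'}$. So for $r'$ close to $r$ the equation has a unique small solution $c\in\mathcal V_{(x,v)}$, and this solution tends to $0$ as $r'\to r$. It is holomorphic by the implicit function theorem and equivariant by uniqueness. ∎

## 4. Approximation over the quotient

In this section $X$ is a Stein $G$-space and $Y$ is $G$-Oka. The first lemma rests on Heinzner's orbit convexity argument [He].

**Lemma 4.1.** *Let $M\subset X$ be invariant and convex. Then $\pi(M)$ is convex. A holomorphic $K$-map $f$ from a neighbourhood of $M$ to $Y$ agrees near $M$ with a holomorphic $G$-map over a neighbourhood of $\pi(M)$. This $G$-map is unique as a germ over $\pi(M)$.*

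*Proof.* For $q\notin\pi(M)$, Lemma 3.1 gives an invariant function equal to $1$ on $\pi^{-1}(q)$ and small on $M$. So $\pi(M)$ is convex.

Choose an exhaustion $\psi$ as in (S1) such that $\Omega=\{\psi<0\}$ contains $M$ and lies in the domain of $f$. By (G4), $\Omega$ meets the closed orbit of every fibre that it meets. Since $G\Omega$ is open and $G$-invariant, it is saturated. Its image $\pi(\Omega)$ is open by (G4).

Define the extension by $gx\mapsto gf(x)$. To see that it is well defined, let $x,gx\in\Omega$, and write $g=k\exp(i\xi)$ with $k\in K$ and $\xi\in\mathfrak k$. The function $z\mapsto\psi(\exp(z\xi)x)$ is subharmonic and independent of $\operatorname{Re}z$, hence convex in $\operatorname{Im}z$. So it is negative on a strip containing $\mathbb R$ and $i$. On this strip, $\exp(-z\xi)f(\exp(z\xi)x)$ is holomorphic and constant for real $z$. Thus $f(gx)=gf(x)$. Uniqueness follows because $\Omega$ can be taken arbitrarily small. ∎

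Fix $\rho$ and $R$ as in (G4). For compact sets $A\subset B$ in $Q$, write $A\rightsquigarrow B$ if the following holds.

> Let $f$ be a holomorphic $G$-map to $Y$ over a neighbourhood of $A$. Let $u:R_B\to Y$ be a continuous $K$-map equal to $f$ on $R_A$. Let $M\subset X_A$ be compact and let $\varepsilon>0$. Then there are a holomorphic $G$-map $g$ over a neighbourhood of $B$, with $d(g,f)<\varepsilon$ on $M$, and a homotopy from $u$ to $g$ on $R_B$ that is $\varepsilon$-small on $R_A$.

This relation is transitive, by homotopy extension. In verifying it, we may assume that $u$ is defined on $R$ over a neighbourhood of $B$, and equals $f$ over a neighbourhood of $A$. Indeed, extend $u$ and replace it by $[u,f]_\chi$, where $\chi=1$ near $R_A$ and has small support. The resulting homotopy is stationary on $R_A$.

**Proposition 4.2.** *If $A\subset B$ are convex in $Q$, then $A\rightsquigarrow B$.*

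The proof uses two lemmas.

**Lemma 4.3.** *Let $X'\subset X$ be a closed $G$-subvariety and $Q'=\pi(X')$. Suppose that Proposition 4.2 holds for $(X',\rho|_{X'})$. Then $A\rightsquigarrow A\cup(Q'\cap B)$ holds for $X$ whenever $A\subset B$ are convex.*

*Proof.* The Kempf–Ness set of $X'$ is $R_{Q'}$. Given $f,u,M$, choose $\beta$ with $M\cup R_B\subset\{\rho\le\beta\}$. Enlarging $M$, put
$$M=X_A\cap\{\rho\le\beta\},\qquad N=X_B\cap\{\rho\le\beta\}.$$
Both sets are invariant and convex. Choose convex neighbourhoods $A_1\subset B_1$ of $A$ and $B$ such that $u$ is defined over $B_1$, and $u=f$ over a neighbourhood of $A_1$.

Apply Lemma 3.3, without parameters, to the graph of $f$ over $M$, obtaining $e$ and $r$. Choose a relatively compact invariant Stein neighbourhood $V\subset X_{A_1}$ of $M$ such that the graph of $f$ over $\overline V$ lies in the domain of $e$.

By hypothesis, there is a holomorphic $G$-map $g'$ on $X'$ over a neighbourhood of $B_1\cap Q'$ that is arbitrarily close to $f$ on $\overline V\cap X'$. It comes with a homotopy from $u$ to $g'$ on $R_{B_1\cap Q'}$, arbitrarily small on $R_{A\cap Q'}$.

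The restriction $\mathcal O(V,W)^K\to\mathcal O(V\cap X',W)^K$ is surjective, hence open. Therefore $e(x,g'(x))-e(x,f(x))$ extends from $V\cap X'$ to a holomorphic $K$-map $s:V\to W$ that is small on $M$. The map
$$\tilde f(x)=r\bigl(x,e(x,f(x))+s(x)\bigr)$$
is defined near $M$, is close to $f$ on $M$, and equals $g'$ on $X'$ near $M$.

Thus $\tilde f$ and $g'$ form a datum without parameters on a small invariant Stein neighbourhood of $N$. Corollary 3.4 gives a holomorphic $K$-map $g$ near $M\cup(X'\cap N)$ that equals $g'$ on $X'$ and is close to $f$ on $M$. The convex set $M\cup(X'\cap N)$ projects onto $A\cup(Q'\cap B)$ and contains the part of $R$ over it. Lemma 4.1 extends $g$ over a neighbourhood of $A\cup(Q'\cap B)$. Lemma 2.1, with $C=R_A$ and $C'=R_{Q'\cap B}$, gives the required homotopy. ∎

**Lemma 4.4.** *Let $Q'\subset Q$ be a closed subvariety. Suppose that every orbit over $S=Q\setminus Q'$ is closed, with stabiliser conjugate to $H$. If $A\subset B$ are convex and $Q'\cap B\subset A$, then $A\rightsquigarrow B$.*

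*Proof.* **Step 1: an ordinary fibre bundle.** In a slice $G\times_H\Sigma$ over $S$, the stabiliser of each point of $\Sigma$ is contained in $H$ and conjugate to $H$, hence equals $H$. So $X_S\to S$ is equivariantly locally trivial with fibre $G/H$. The sets
$$E_q=\{G\text{-maps }\pi^{-1}(q)\to Y\}$$
form a holomorphic bundle $E\to S$ with Oka fibre $Y^H$ and structure group $N_G(H)/H$. Holomorphic $G$-maps over open subsets of $S$ are exactly the holomorphic sections of $E$.

For $D\subset S$, continuous $K$-maps $u:R_D\to Y$ correspond to continuous sections $\bar u$ of $E$ over $D$. Indeed, $u(x)$ is fixed by $K_x$, and hence by $G_x=(K_x)^{\mathbb C}$. In a local trivialisation, $\bar u(q)=g^{-1}u(gH,q)$ for $(gH,q)\in R$. This is continuous on $R_D/K=D$.

**Step 2: reduction to one coordinate.** Let $f,u$ be given, with $u=f$ over an open set $U\supset A$. Choose an Oka–Weil neighbourhood $Q_0\Subset Q$ of $B$. Thus finitely many global functions $z_1,\dots,z_k$ embed $Q_0$ as a closed subvariety of the unit polydisc. We take $Q_0$ so small that $u$ is defined over it and $\overline{Q_0}\cap Q'\subset U$.

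The compact set $\overline{Q_0}\setminus U$ misses $A\cup Q'$. By the remark after Lemma 3.1, there are $h_1,\dots,h_l\in\mathcal O(Q)$ vanishing on $Q'$, with $|h_i|<1$ on $A$ and $\max_i|h_i|>1$ on $\overline{Q_0}\setminus U$. Choose $\theta<1$ and $s>1$ so that $|z_i|\le\theta$ and $|h_i|\le s$ on $B$ for all $i$. Let
$$D_j=\bigl\{q\in Q_0:\ \max_i|z_i|\le\theta,\ \ |h_i|\le s\ (i\le j),\ \ |h_i|\le1\ (i>j)\bigr\}.$$
Then $A\subset D_0\subset U$ and $B\subset D_l$. By transitivity, it suffices to prove $D_{j-1}\rightsquigarrow D_j$.

Embedding $Q_0$ by $(z,h)$ and renaming coordinates, we reach the following situation. The space $Q_0$ is a closed subvariety of a product $\Pi$ of discs and copies of $\mathbb C$, with coordinates $(z',z_n)$. The function $z_n$ vanishes on $Q'\cap Q_0$. We must prove $D\rightsquigarrow D^+$, where
$$D=Q_0\cap(\Delta\times\{|z_n|\le1\}),\qquad D^+=Q_0\cap(\Delta\times\{|z_n|\le s\})$$
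are cut out by compact polydiscs in $\Pi$. From now on, $f,u,M$ denote data for this pair. We may take $M=X_D\cap\{\rho\le\beta\}\supset R_D$, which is convex in $X_{Q_0}$.

**Step 3: a spray with invariant parameters.** By Lemma 3.3, near $M$ we can write $f(x)=r(x,w(x))$, with $w$ a holomorphic $K$-map to $W$. Given holomorphic $K$-maps $v_1,\dots,v_\nu:X\to W$, set
$$F(x,\tau)=r\Bigl(x,w(x)+\sum_i\tau_iv_i(x)\Bigr).$$
Let $G$ act trivially on $\tau\in\mathbb C^\nu$. By Lemma 4.1, $F$ extends from a neighbourhood of $M\times\{0\}$ to a $G$-map over a neighbourhood of $D\times\{0\}$, with $F(\cdot,0)=f$. Over $S$ it defines a holomorphic map $\sigma(q,\tau)\in E_q$.

We can choose the $v_i$ so that $\partial_\tau\sigma(q,0)$ is surjective on the compact set $D\cap\{|z_n|\ge\frac12\}\subset S$. To see this, take $q$ in that set and $x\in R$ over $q$. Evaluation at $x$ identifies $E_q$ with $Y^{G_x}$. The $K_x$-equivariant surjection $\partial_vr:W\to T_{f(x)}Y$ maps $W^{K_x}$ onto $T_{f(x)}(Y^{G_x})$. Each vector in $W^{K_x}=W^{G_x}$ defines a $G$-map from the closed orbit $Gx$ to $W$. This map extends to $X$ by Cartan's theorem and averaging. So finitely many $v_i$ give surjectivity at $q$, and hence near $q$. Compactness completes the choice.

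**Step 4: approximation away from $Q'$.** For small $\eta>0$ and $j=1,\dots,4$, let $\Delta_j$ be the open polydisc whose radii exceed those of $\Delta$ by $j\eta$. Put
$$\mathcal A_j=\Delta_j\times\{|z_n|<1+j\eta\},\qquad\mathcal B_j=\Delta_j\times\{\tfrac12-j\eta<|z_n|<s+j\eta\},$$
$$\mathcal C_j=\mathcal A_j\cap\mathcal B_j,\qquad\mathbb B_j=\{\tau\in\mathbb C^\nu:|\tau|<j\eta\}.$$
Fix $\eta<\frac18$ so small that:

- $\mathcal A_4\cup\mathcal B_4\Subset\Pi$, and $u$ is defined over its intersection with $Q_0$;
- $F$ is defined over $(Q_0\cap\mathcal A_4)\times\mathbb B_4$, and $F(\cdot,0)$, $f$ and $u$ agree over $Q_0\cap\mathcal A_4$;
- $\sigma$ is submersive in $\tau$ on $(Q_0\cap\mathcal C_4)\times\mathbb B_4$.

Take a cut-off $\chi(z_n)$ equal to $1$ near $\{|z_n|\le1+3\eta\}$ and supported in $\{|z_n|<1+4\eta\}$. The formula $\sigma^0(q,\tau)=\sigma(q,\chi\tau)$, extended by $\bar u(q)$, defines a continuous section of the pullback of $E$ to the Stein space $(Q_0\cap\mathcal B_4)\times\mathbb B_4$. It equals $\sigma$ near the convex set $(Q_0\cap\overline{\mathcal C_3})\times\overline{\mathbb B_3}$.

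By (S4), there is a homotopy $\sigma^t$, arbitrarily small on this set, ending at a holomorphic section $\sigma^1$. Lemma 3.5 for the trivial group gives a small holomorphic map $c$ with
$$\sigma^1(q,\tau+c(q,\tau))=\sigma(q,\tau)\quad\text{on }(Q_0\cap\mathcal C_2)\times\mathbb B_2.\tag{1}$$
By Cartan's theorem and the open mapping theorem, $c$ has a holomorphic extension to $\mathcal C_2\times\mathbb B_2$ whose $C^1$-norm on $\mathcal C_1\times\mathbb B_1$ tends to $0$ as the approximation improves.

**Step 5: gluing.** Laurent expansion in $z_n$ writes each $h\in H^\infty(\mathcal C_1)$ as $h^++h^-$, with $h^+\in H^\infty(\mathcal A_1)$ and $h^-\in H^\infty(\mathcal B_1)$. Both operators are bounded, by Cauchy's formula. When $c$ is small enough,
$$a\mapsto-\bigl(c(\cdot,a(\cdot))\bigr)^+$$
is a contraction of the closed ball of radius $\eta/2$ in $H^\infty(\mathcal A_1,\mathbb C^\nu)$. Let $a$ be its fixed point and put $b=(c(\cdot,a))^-$. Then $b=a+c(\cdot,a)$ on $\mathcal C_1$, and $a,b\to0$ with $c$. By (1),
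$$\sigma^1(q,b(q))=\sigma(q,a(q))\qquad(q\in Q_0\cap\mathcal C_1).$$
So the $G$-map $F(x,a(\pi x))$ over $Q_0\cap\mathcal A_1$ and the $G$-map given by $\sigma^1(\cdot,b)$ over $Q_0\cap\mathcal B_1$ agree on the overlap. Together they define a holomorphic $G$-map $g$ over a neighbourhood of $D^+$. Since $F$ was fixed before the approximation, $g$ is arbitrarily close to $f$ on $M$.

Over $D'=D^+\cap\{|z_n|\ge1\}$, follow $\sigma^t(\cdot,0)$ by $\sigma^1(\cdot,tb)$. This gives a homotopy from $u$ to $g$ on $R_{D'}$, arbitrarily small on $R_{D\cap D'}$. Lemma 2.1 extends it to the required homotopy on $R_{D^+}$. ∎

*Proof of Proposition 4.2.* Replace $Q$ by a relatively compact Stein neighbourhood of $B$, and add to $\rho$ the pullback of a smooth plurisubharmonic exhaustion of that neighbourhood. This does not change $R$ there. Now only finitely many types occur, and we induct on their number. If there are none, $X$ is empty.

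Let $H$ represent a minimal type, and let $S$ be the set of points of that type. By (G3), $Q'=Q\setminus S$ is a closed subvariety. Put
$$X''=\pi^{-1}(Q'),\qquad X'=X''\cup\{x\in X:\dim Gx\le\dim G/H\}.$$
Both are closed $G$-subvarieties, since the dimension condition is a rank condition on the fundamental vector fields. By (G2), the part of $X'$ over $S$ consists exactly of the closed orbits. In particular $\pi(X')=Q$.

The proposition holds for $X''$ by induction. Lemma 4.3 for $X''\subset X'$, followed by Lemma 4.4 for $X'$, gives
$$A\rightsquigarrow A\cup(Q'\cap B)\rightsquigarrow B\qquad\text{for }X',$$
for all convex $A\subset B$. So the proposition holds for $X'$. Since $\pi(X')=Q$, Lemma 4.3 for $X'\subset X$ now proves it for $X$. ∎

## 5. Approximation on Stein $K$-spaces

**Proposition 5.1.** *Let $X$ be a Stein $K$-space, let $A\subset X$ be invariant and convex, and let $Y$ be $G$-Oka. A continuous $K$-map $f:X\to Y$ that is holomorphic near $A$ is homotopic to a holomorphic $K$-map, by a homotopy arbitrarily small on $A$.*

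*Proof.* Let $B\supset A$ be invariant and convex. We first find a holomorphic $K$-map $g$ near $B$ and a homotopy from $f$ to $g$ on $B$ that is small on $A$.

By (G1), $A$ and $B$ are convex in $X^{\mathbb C}$. Let $f$ be holomorphic on an invariant open set $U\supset A$. Take exhaustions of $X^{\mathbb C}$ as in (S1): $\rho_0$ negative on $A$ and positive off $U$, and $\psi$ negative on $B$ and positive off $X$. Choose $\beta>0$ with $\rho_0<\beta$ on $B$. Put $\rho=\rho_0+\vartheta\circ\psi$, where $\vartheta$ is smooth, convex, zero on $(-\infty,0]$, and grows sufficiently fast. Then
$$A\subset A'=\{\rho\le0\}\subset U,\qquad B\subset B'=\{\rho\le\beta\}\subset X.$$

For the Kempf–Ness set of $\rho$ we have $R_{\pi(A')}=R\cap A'$ and $R_{\pi(B')}=R\cap B'$. Extend the germ of $f$ along $A'$ by Lemma 4.1, and apply Proposition 4.2 to $\pi(A')\subset\pi(B')$, with $u=f|_{R\cap B'}$ and $M=A'$. Together with Lemma 2.1, this gives a holomorphic $K$-map $g$ near $B'$ and a homotopy $h^t$ from $f$ to $g$ on $A'\cup(R\cap B')$, arbitrarily small on $A'$. By the neighbourhood extension property, $h^t$ extends to a homotopy from $f$ to $g$ on an invariant neighbourhood $N$ of this set in $B'$.

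We deform $B'$ into $N$ by a moment map flow (compare [HH]). Let $\kappa\ge0$ be a smooth function on $\mathbb R$ with zero set $(-\infty,0]$. For $x\in B'$, solve in $G$ the equation
$$\dot\gamma\,\gamma^{-1}=-i\,\kappa(\rho(\gamma x))\,\mu(\gamma x),\qquad\gamma(0)=1,$$
and put $\Phi_t(x)=\gamma(t)x$. Along this curve $\dot\rho=-\kappa(\rho)|\mu|^2$. So the curve stays in the compact set $B'$, and the solution exists for all $t\ge0$. The maps $\Phi_t$ are jointly continuous and $K$-equivariant. They preserve the fibres of $\pi$ and fix $A'$ pointwise.

The function
$$\lambda(x)=\rho(x)-\max\Bigl(0,\ \min_{\pi^{-1}(\pi x)}\rho\Bigr)$$
is continuous by (G4), and $\{\lambda\le0\}=A'\cup R$. Choose $\delta>0$ with $B'\cap\{\lambda\le\delta\}\subset N$. The function $\lambda$ is nonincreasing along the flow. On the compact set $B'\cap\{\lambda\ge\delta\}$, its rate of decrease has a positive lower bound. Hence $\Phi_{t_0}(B')\subset N$ for some $t_0$. The concatenation
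$$f\simeq f\circ\Phi_{t_0}\simeq g\circ\Phi_{t_0}\simeq g,$$
with middle part $h^t\circ\Phi_{t_0}$, is a homotopy on $B'$ that is small on $A'$.

Now exhaust $X$ by invariant convex sets $A=A_0\subset A_1\subset\cdots$, each in the interior of the next. Given a map holomorphic near $A_j$, apply the above to $A_j\subset A_{j+2}$, with error $2^{-j-2}\varepsilon$ on $A_j$. Replace the time $t$ by $t\chi(x)$, where $\chi=1$ near $A_{j+1}$ and $\chi$ is supported in the interior of $A_{j+2}$. This gives a homotopy on $X$ ending at a map holomorphic near $A_{j+1}$. Since $d$ is complete, the infinite concatenation converges locally uniformly to a holomorphic $K$-map. It is $\varepsilon$-small on $A$. ∎

## 6. Proof of Theorem A

### Step 1: enlarging the convex set

Let $B\supset A$ be invariant and convex. We construct a homotopy as in the first assertion of the theorem, except that its final map is only required to be admissible near $B$. The idea is to replace the local chart $r$ by a map that is entire in the $W$-variable, after which the problem is linear.

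Let $L,\Gamma,e,r$ be as in Section 3 for the datum defined by $f$. Using a cut-off, choose a continuous $K$-map $w:P\times X\to W$ that equals $e(p,x,f_p(x))$ on a neighbourhood $N_0$ of $L$. Let $\Lambda$ be the graph of $w$ over $L$.

Choose a small invariant Stein neighbourhood $X_1\Subset X$ of $B$. Choose a Stein neighbourhood $O\subset\mathbb C^m$ of $P$ such that $f$ extends to a continuous $K$-map on $O\times X_1$. Regard this extension as a map $\hat f$ on the Stein $K$-space
$$\mathcal X=O\times X_1\times W.$$
By Lemma 3.2 with target $W$, the set $\Lambda$ is convex in $\mathcal X$.

We have $r=\hat f$ on $\Lambda$, and on the graph of $w$ over $N_0$. Put $F^0=[\hat f,r]_\chi$, where $\chi=1$ near $\Lambda$ and has sufficiently small support. Then $F^0=r$ near $\Lambda$, and
$$F^0(p,x,w(p,x))=f_p(x)\quad\text{on }P\times X_1.$$

Fix invariant neighbourhoods $T'\Subset T\subset\Lambda_1$ of $\Lambda$, with $T'$ open, $T$ Stein, $\Lambda_1$ convex, and $F^0=r$ near $\Lambda_1$. Fix a cut-off $\chi_1$ on $P\times X_1$ that equals $1$ on a compact invariant neighbourhood $N$ of $L$ and is supported in the part of $N_0$ where $(p,x,w(p,x))\in T'$.

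Proposition 5.1 gives a homotopy $F^t$ on $\mathcal X$, arbitrarily small on $\Lambda_1$, with $F=F^1$ holomorphic. Lemma 3.5 gives a small holomorphic $K$-map $c:T'\to W$ with
$$F(\zeta,x,v+c(\zeta,x,v))=r(\zeta,x,v).$$
Put $\tilde e=e+c(\zeta,x,e)$ and $w_1=w+\chi_1\,c(p,x,w)$. Then
$$F(\zeta,x,\tilde e(\zeta,x,y))=y,\qquad w_1=\tilde e(p,x,f_p(x))\ \text{ on }N.\tag{2}$$

Consider the homotopy
$$h^t(p,x)=F^t\bigl(p,x,w+t(w_1-w)\bigr)$$
from $f$ to $F(p,x,w_1)$ on $P\times X_1$. On $N$ it is arbitrarily small, and both ends equal $f$ by (2). On $N$, replace it by $[f,h^t]_{1-\chi_2}$, where $\chi_2=1$ near $L$ and is supported in the interior of $N$. The ends are unchanged, and the homotopy is now stationary near $L$.

Choose an invariant Stein neighbourhood $X_0\subset X_1$ of $B$ and an invariant neighbourhood $U\subset X_0$ of $A$ such that $\chi_2=1$ on
$$\bigl(P\times(U\cup(|Z|\cap X_0))\bigr)\cup(P_0\times X_0).$$
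On $P\times X_0$, every $h^t$ is then admissible on $U$. By (2), $w_1$ is admissible on $U$ for the family $\tilde e(p,x,\varphi_p(x))$ on $Z\cap X_0$.

Lemma 3.1 gives a holomorphic family of $K$-maps $w_2:P\times X_0\to W$ that restricts to this family on $Z\cap X_0$, equals $w_1$ for $p\in P_0$, and is arbitrarily close to $w_1$ on $P\times A$. Follow $h^t$ by
$$F\bigl(p,x,(1-t)w_1+tw_2\bigr).$$
This is defined because $F$ is entire in $W$. By (2), these maps are admissible on $U$, and the last one is admissible on $X_0$. The combined homotopy is stationary for $p\in P_0$ and for $x\in|Z|$. Since $w_2$ is chosen after $F$, it is arbitrarily small on $P\times A$.

Finally replace the time $t$ by $t\chi_3(x)$, where $\chi_3=1$ near $B$ and has compact support in $X_0$. This gives the desired homotopy on $P\times X$.

### Step 2: exhaustion

Apply Step 1 successively to an exhaustion $A=A_0\subset A_1\subset\cdots$ as in Section 5, with error $2^{-j-2}\varepsilon$ on $P\times A_j$. Concatenate the homotopies. All stages after the first are admissible on the interior of $A_1$, so there is a common neighbourhood of $A$.

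The concatenation converges locally uniformly to a holomorphic family of $K$-maps on $X$. The limit restricts to $\varphi$ on $Z$, because sections of a coherent ideal sheaf are closed under locally uniform convergence. This proves the first assertion.

### Step 3: holomorphy of the homotopy near $Z$

**Claim.** *Let $f$ be admissible near $A$, and let $V$ be an invariant open neighbourhood of $A\cup|Z|$. Then $f$ can be approximated uniformly on $P\times X$ by maps that are admissible on a neighbourhood of $A\cup|Z|$, and that equal $f$ on $P_0\times X$ and outside $P\times V$.*

Let $B_j$ exhaust $X$. Start with $f^{(0)}=f$ and $A_0=A$. Suppose that $f^{(j)}$ is admissible near an invariant convex set $A_j\subset V$. Choose an invariant convex $B\supset A_j\cup B_j$ and put $C=A_j\cup(|Z|\cap B)$.

Corollary 3.4 gives a holomorphic family $g$ near $C$ that extends $\varphi$, agrees with $f^{(j)}$ for $p\in P_0$, and is close to $f^{(j)}$ on $P\times C$. Put $f^{(j+1)}=[f^{(j)},g]_\chi$, where $\chi(x)=1$ near $C$ and has sufficiently small support in $V$. This changes $f^{(j)}$ arbitrarily little on all of $P\times X$. Let $A_{j+1}$ be an invariant convex neighbourhood of $C$ in the interior of $\{\chi=1\}$.

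With summable errors, the sequence converges uniformly. Its limit is admissible on $\bigcup_j\operatorname{int}A_j\supset A\cup|Z|$. This proves the claim.

Now suppose that the original $f$ is admissible near $A\cup|Z|$. By (S1) and (S2), it is admissible on an invariant Stein neighbourhood $X'$ of this set. Take the homotopy $f^t$ from Step 2, with error $\varepsilon/2$. Regard it as a single map on $X'$, with parameter space $P\times[0,1]$ and distinguished subset
$$(P_0\times[0,1])\cup(P\times\{0,1\}).$$
Apply the claim with error $\varepsilon/2$, choosing $V$ so that its closure in $X$ lies in $X'$. Extend the result by $f^t$ outside $X'$. This proves the last assertion. ∎

## 7. Proofs of the corollaries

*Proof of Corollary B.* Apply Theorem A with $A=Z=\varnothing$, with $P$ a closed ball and $P_0$ its boundary. ∎

*Proof of Corollary C.* It is known that each of (2), (3) and $G$-ellipticity implies (1). See [KLS21, §6], [Ku2, Theorem A.3] and [KLS21, Proposition 3.2], respectively.

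(1)⇒(2). Let $f^t:\Omega\to Y$ be a deformation of holomorphic $G$-maps, with $f^0$ approximable. Since $\Omega$ is Stein and Runge, it is exhausted by invariant sets $A$ that are convex in $X$. Fix such an $A$ and a cut-off $\chi$ with compact support in $\Omega$, equal to $1$ near $A$.

The map $h(x)=f^{\chi(x)}(x)$ equals $f^1$ near $A$ and equals $f^0$ off $\operatorname{supp}\chi$. Choose a cut-off $\chi'$ with compact support in $\Omega$, equal to $1$ near $\operatorname{supp}\chi$. Choose a global holomorphic $G$-map $g$ close to $f^0$ on $\operatorname{supp}\chi'$. Using $h$ near $\operatorname{supp}\chi$ and $[g,f^0]_{\chi'}$ elsewhere gives a continuous $K$-map on $X$ that equals $f^1$ near $A$. By Theorem A, $f^1$ is approximable on $A$.

(1)⇒(3). Let $f:X\to Y$ be a holomorphic $G$-map from a Stein $G$-manifold. By (S1) and (S2), its graph has an invariant Stein neighbourhood $\Omega\subset X\times Y$. The pullback of $TY$ to $\Omega$ has a holomorphic connection, which we make invariant by averaging. It induces a holomorphic affine connection on each slice $\Omega\cap(\{x\}\times Y)$.

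The exponential maps at the points $f(x)$ define a holomorphic $K$-map $s_0$ from an invariant, fibrewise star-shaped neighbourhood of the zero section of $f^*TY$ to $Y$. Along the zero section, $s_0=f$ and the fibre derivative is the identity. For a suitable cut-off $\chi$, the map $v\mapsto s_0(\chi(v)v)$ is a continuous $K$-map on all of $f^*TY$ that equals $s_0$ near the zero section.

The total space $f^*TY$ is a Stein $G$-manifold. Apply Theorem A to it, with $Z$ defined by the square of the ideal of the zero section. The result is a dominating $G$-spray over $f$.

If $Y$ is Stein, taking $f=\mathrm{id}_Y$ shows that $Y$ is $G$-elliptic. ∎

*Proof of Corollary D.* (a) The cubic is Stein, and it is $\mathbb C^*$-Oka by [KLS25, Remark 1.2(e)]. Apply Corollary C.

(b) Let $Y$ be the manifold, let $H\subset\mathbb T$ be a reductive closed subgroup, and let $y\in Y^H$. The torsion subgroup of $H$ is Zariski dense and is an increasing union of finite groups. So $(T_yY)^{H_0}=(T_yY)^H$ for some finite $H_0\subset H$. The components of $Y^H$ and $Y^{H_0}$ through $y$ therefore coincide. The latter is Oka because $Y$ is $H_0$-elliptic. Thus $Y$ is $\mathbb T$-Oka, and Corollary C applies. ∎
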